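# A short proof that the isometry group of the Urysohn sphere is simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the theorem of Tent and Ziegler that the isometry group of the bounded Urysohn space is simple. The proof shows that if $g$ moves some point by distance $1$, then every isometry is a product of $16$ conjugates of $g$. The previous bound was $512$ conjugates of $g$ and $g^{-1}$.

## 1. Introduction

Let $\mathbb U$ be the Urysohn space of diameter $1$. It is complete and separable, and it contains a copy of every finite metric space of diameter at most $1$. It is also *homogeneous*: every isometry between finite subsets extends to an element of $G=\operatorname{Isom}(\mathbb U)$. We use nothing else about $\mathbb U$.

Call $g\in G$ **wide** if $d(a,ga)=1$ for some $a\in\mathbb U$. Conjugates and inverses of wide isometries are wide.

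**Theorem.** *If $g\in G$ is wide, every element of $G$ is a product of $16$ conjugates of $g$. If $g$ moves some point by at least $1/n$, where $n$ is a positive integer, every element of $G$ is a product of $16n$ conjugates of $g$. In particular, $G$ is simple as an abstract group.*

### Previous work

Uspenskij [8] proved that $G$ is topologically simple. Tent and Ziegler [7] proved that it is abstractly simple, with the bound of $2^9n$ conjugates of $g^{\pm1}$. Their proof has three stages.

1. They construct an element that "moves almost maximally". This takes five nested commutators, each built by back-and-forth, alternating with estimates that improve the range of types under control.
2. They apply a general criterion for countable structures [6, Corollary 5.4]. It rests on the main theorem of [6], whose proof uses the Baire property of analytic sets and the topological zero–one law.
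3. They pass from a countable elementary substructure to $\mathbb U$, as in [6].

This method has since been extended to other structures [1, 2, 4]. I know of no other proof for $\mathbb U$.

### What is new

The main new point is Lemma 1: *every wide isometry already moves almost maximally at distances below $1/2$.* We prove this for a whole finite set at once. Two such half steps make a full step (Lemma 2), and this replaces stage 1. There are no commutators and no iteration over scales, and no maximally moving element is constructed.

We do not cite the results behind stages 2 and 3. They are replaced by two short lemmas and one back-and-forth argument in $\mathbb U$ itself, without model theory or descriptive set theory. The bound improves from $512n$ to $16n$, and inverses are not needed.

### Borrowed ideas

The independence relation is that of [6]. The spikes in Lemma 1 are the prolongations of [6], and the last move in that lemma is adapted from the treatment of unbounded isometries in [6, §4]. The auxiliary point $b$, the idea of adding two displacements, and the reduction to wide elements come from [7].

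The strategy of showing that a product map sends open sets to somewhere dense sets is due to Lascar [3] and was developed in [5, 6]. Our Section 4 is a streamlined variant of [6, §3]. Section 5 is a Banach–Mazur argument.

## 2. Independence

The letters $A,B,D,E,F,S,X,Y,Z$ denote finite subsets of $\mathbb U$. We write $G_E$ for the pointwise stabiliser of $E$. To **move** a set **over $E$** is to replace it by its image under an element of $G_E$. To **conjugate** $g$ **over $E$** is to replace it by $kgk^{-1}$ with $k\in G_E$.

Universality and homogeneity give the *extension property*: a finite metric space of diameter at most $1$ that extends $E$ embeds in $\mathbb U$ by a map fixing $E$ pointwise.

A point $e$ is **between** $u$ and $v$ if $d(u,v)=d(u,e)+d(e,v)$. Write
$$A\perp_E B$$
if, whenever $u\in A$, $v\in B$ and $d(u,v)<1$, some point of $E$ is between $u$ and $v$. Equivalently,
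$$d(u,v)=\min\bigl(\{1\}\cup\{d(u,e)+d(e,v):e\in E\}\bigr)\qquad(u\in A,\ v\in B).\tag{1}$$
This relation is symmetric and $G$-invariant, and it passes to subsets of $A$ and $B$. It has three standard properties.

**Existence.** *Any $A$ can be moved over $E$ so that $A\perp_E B$.* Glue a copy of $A\cup E$ to $B\cup E$ along $E$, using the shortest-path metric truncated at $1$. Then apply the extension property and homogeneity.

**Transitivity.** *If $A\perp_E B$ and $E\perp_X B$, then $A\perp_X B$.* Indeed, if $e$ is between $u$ and $v$, then $d(e,v)\le d(u,v)$, and any point between $e$ and $v$ is between $u$ and $v$.

**Stationarity.** *If $h\in G_E$, $A\perp_E B$ and $hA\perp_E B$, then some $k\in G_B$ agrees with $h$ on $A$.* By (1), $d(hu,v)=d(u,v)$ for $u\in A$ and $v\in B$. So homogeneity applies to $h|_A\cup\mathrm{id}_B$.

## 3. Two half steps

Write $A\perp^{1/2}_E B$ if, whenever $u\in A$, $v\in B$ and $d(u,v)<\frac12$, some point of $E$ is between $u$ and $v$.

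**Lemma 1.** *Given $E$ and $F$, any wide $g$ can be conjugated over $E$ so that $F\perp^{1/2}_E gF$.*

*Proof.* If $k\in G_E$ and $kF\perp^{1/2}_E gkF$, then $k^{-1}gk$ is as required. So we may keep $g$ fixed and move $F$ over $E$ instead. Put $D=E\cup g^{-1}E$, and first move $F$ over $E$ so that $F\perp_E D$.

For $v\in S$, a *spike at $v$ over $S$* is a point $v^*$ with
$$d(v^*,x)=\min\{1,\tfrac12+d(v,x)\}\qquad(x\in S).$$
Spikes exist by the extension property. For each $v\in F$ choose a spike $v^*$ over $D\cup F$, and let $Z$ be the set of these spikes.

Take $a$ with $d(a,ga)=1$, and let $b$ be a spike at $a$ over $D\cup g^{-1}D\cup\{a,ga\}$. Then $b$ and $gb$ are at distance at least $\frac12$ from every point of $D$, and
$$d(b,gb)\ge d(b,ga)-d(gb,ga)=\tfrac12 .$$

Now move $F\cup Z$ over $D$ so that
$$d(z,b)=\tfrac12\quad\text{and}\quad d(z,gb)=1\qquad(z\in Z).$$
This is possible because these values, together with the given metrics on $D\cup Z$ and $D\cup\{b,gb\}$, define a metric on the disjoint union $D\sqcup Z\sqcup\{b,gb\}$. Indeed, a new triangle with two vertices in $Z$ has two equal sides of length at least $\frac12$, and every other new triangle has all its sides in $[\frac12,1]$. After this move,
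$$d(z,gz')\ge d(z,gb)-d(gz',gb)=\tfrac12\qquad(z,z'\in Z).\tag{2}$$

Finally, move $F$ over $D\cup Z$ so that $F\perp_{D\cup Z}gZ$. The last two moves preserve all distances within $D\cup F\cup Z$. So we still have $F\perp_E D$, and each $v^*$ is still a spike at $v$ over $D\cup F$.

Let $u,v\in F$ with $d(u,gv)<\frac12$. Then
$$d(u,gv^*)\le d(u,gv)+\tfrac12<1,$$
so some $c\in D\cup Z$ is between $u$ and $gv^*$. If $c$ were in $Z$, we would have $d(u,c)\ge\frac12$ and, by (2), $d(c,gv^*)\ge\frac12$, which is impossible. So $c\in D$. Since $F\perp_E D$, some $e\in E$ is between $u$ and $c$, and hence between $u$ and $gv^*$.

Now $g^{-1}e\in D$ and $d(g^{-1}e,v^*)=d(e,gv^*)<1$, so the definition of a spike gives $d(e,gv^*)=d(e,gv)+\frac12$. Therefore
$$d(u,e)+d(e,gv)=d(u,gv^*)-\tfrac12\le d(u,gv),$$
and $e$ is between $u$ and $gv$. $\square$

**Lemma 2.** *Given $E$, $F$ and $B$, any wide $g_1,g_2$ can each be conjugated over $E$ so that $g_2g_1F\perp_E B$.*

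*Proof.* Enlarge $F$ so that $B\subseteq F$. Apply Lemma 1 first to $g_1$ and then to $g_2$ to obtain
$$F\perp^{1/2}_E F_1\quad\text{and}\quad F_1\perp^{1/2}_E F_2,\qquad\text{where } F_1=g_1F,\ F_2=g_2F_1 .$$
Conjugating $g_2$ over $E\cup F_1$ moves $F_2$ over $E\cup F_1$ and preserves both relations. So by Existence we may also assume $F\perp_{E\cup F_1}F_2$.

Let $u\in F$ and $v\in F_2$ with $d(u,v)<1$. Some $c\in E\cup F_1$ is between them. If $c\in F_1$, then one of $d(u,c)$ and $d(c,v)$ is less than $\frac12$. Some point of $E$ is between that pair, and hence between $u$ and $v$. Thus $F\perp_E F_2$. $\square$

## 4. Products of eight conjugates

For an isometry $p$ between finite subsets of $\mathbb U$, the **cell** $[p]$ is the set of its extensions in $G$. The cells are exactly the cosets $G_Ah$.

We give $G$ the topology with the cells as a basis. This is the group topology inherited from the group of all permutations of the *set* $\mathbb U$; it is finer than the usual topology of $G$. A **box** in $G^m$ is a product of $m$ cells. A set is *dense in* $V$ if its closure contains $V$, and *somewhere dense* if it is dense in some nonempty open set.

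For $g\in G$ define the continuous map
$$W_g:G^4\to G,\qquad W_g(h_1,\dots,h_4)=g_4g_3g_2g_1,\quad\text{where } g_i=h_igh_i^{-1}.$$

**Lemma 3.** *Let $g$ be wide and let $O=G_Ah_1\times\dots\times G_Ah_4$. For every sufficiently large finite set $Y$ there is a finite partial isometry $p$ with range $Y$ and the following property: for every $F$, some $w\in W_g(O)$ extends $p$ and satisfies $wF\perp_Y F$.*

Here "sufficiently large" means "containing a certain finite set".

*Proof.* Put $g_i=h_igh_i^{-1}$. Conjugating any of the $g_i$ over $A$ keeps their product in $W_g(O)$.

Let $Y\supseteq g_4g_3A$. Put $X_4=Y$ and $X_{i-1}=g_i^{-1}X_i$ for $i=4,3,2,1$, so that $A\subseteq X_2$. Let
$$E=X_0\cup X_1\cup X_2,\qquad E'=X_2\cup X_3\cup X_4 .$$
Conjugating $g_1$ and $g_2$ by the same element of $G_{X_2}$ moves $E$ over $X_2$ and leaves $E'$ unchanged. So we may assume $E\perp_{X_2}E'$. Let $p$ be the restriction of $g_4g_3g_2g_1$ to $X_0$.

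Now let $F$ be given. We will conjugate $g_1,g_2$ over $E$ and $g_3,g_4$ over $E'$. These are conjugations over $A$. They do not change the restrictions $g_i|_{X_{i-1}}$, so the product still extends $p$.

By Lemma 2 we can arrange that $P=g_2g_1F$ satisfies $P\perp_E E'$. Transitivity gives $P\perp_{X_2}E'$.

By Lemma 2 applied to $g_4^{-1}$ and $g_3^{-1}$, we can then arrange that $Q=g_3^{-1}g_4^{-1}F$ satisfies $Q\perp_{E'}P$. Transitivity gives $Q\perp_{X_2}P$.

Applying $g_4g_3$ to the last relation gives $F\perp_Y wF$, where $w=g_4g_3g_2g_1$. $\square$

Fix a wide $g$ and define the continuous map
$$\Phi:G^8=G^4\times G^4\to G,\qquad \Phi(h,h')=W_{g^{-1}}(h')^{-1}\,W_g(h).$$
Its image is the set of products of eight conjugates of $g$.

**Lemma 4.** *The map $\Phi$ sends nonempty open sets to somewhere dense sets, and its image is dense in $G$.*

*Proof.* Every nonempty open subset of $G^8$ contains a box $O\times O'$ with $O=\prod_i G_Ah_i$ and $O'=\prod_i G_Ah_i'$. Apply Lemma 3 to $(g,O)$ and to $(g^{-1},O')$ with the same $Y$. This gives finite partial isometries $p$ and $q$ with range $Y$. We show that $\Phi(O\times O')$ is dense in $[q^{-1}p]$.

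Let $f\in[q^{-1}p]$ and let $S$ be finite. We need an element of $\Phi(O\times O')$ that agrees with $f$ on $S$. Put $F=A\cup S\cup fS$. Choose $s\in W_g(O)$ extending $p$ and $t\in W_{g^{-1}}(O')$ extending $q$ such that
$$sF\perp_Y F\qquad\text{and}\qquad tF\perp_Y F .$$
The isometry $tfs^{-1}$ fixes $Y$ pointwise and maps $sS\subseteq sF$ onto $tfS\subseteq tF$. By Stationarity, some $k\in G_F$ agrees with it on $sS$. Since $k$ fixes $A$ pointwise, $ksk^{-1}\in W_g(O)$. Since $k$ fixes $S$ pointwise,
$$t^{-1}(ksk^{-1})u=t^{-1}ksu=fu\qquad(u\in S).$$
This proves the first assertion.

In particular, $\Phi(G^8)$ is dense in some cell $[r]$. Being invariant under conjugation, it is dense in $[krk^{-1}]$ for every $k\in G$. Let $[r']$ be any cell. By Existence with $E=\emptyset$, choose $k$ so that every point of the domain and range of $krk^{-1}$ is at distance $1$ from every point of the domain and range of $r'$. Then $krk^{-1}\cup r'$ is a partial isometry. So the open set $[krk^{-1}]\cap[r']$ is nonempty, and it therefore meets $\Phi(G^8)$. $\square$

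## 5. Proof of the theorem

Fix a sequence $x_1,x_2,\dots$ that is dense in $\mathbb U$. Call a subset of $G$ **$n$-small** if its elements all agree on $x_1,\dots,x_n$, and so do their inverses. Every element of $G$ lies in an $n$-small cell.

*A decreasing sequence of cells $C_n$, with $C_n$ being $n$-small, has nonempty intersection.* To see this, pick $k_n\in C_n$. The isometries $k_n$ and $k_n^{-1}$ are eventually constant at each $x_j$. By completeness they converge pointwise, in the metric of $\mathbb U$, to mutually inverse isometries $k$ and $k^{-1}$. Every $k_m$ with $m\ge n$ extends the finite map defining $C_n$, so $k\in C_n$.

**The wide case.** Let $g$ be wide, let $f\in G$, and define $\Psi(h)=f\,\Phi(h)^{-1}$ for $h\in G^8$. Since $\Psi$ is $\Phi$ followed by a homeomorphism of $G$, Lemma 4 holds for $\Psi$ too. It suffices to find $h,h'\in G^8$ with $\Phi(h)=\Psi(h')$, for then
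$$f=\Phi(h)\,\Phi(h')$$
is a product of $16$ conjugates of $g$.

Call a pair $(O,O')$ of boxes in $G^8$ **linked** if $\Phi(O)$ and $\Psi(O')$ are both dense in the same nonempty open set $V$. By Lemma 4, the pair $(G^8,G^8)$ is linked.

Suppose that $(O,O')$ is linked through $V$, and let $n$ be given. The set $O\cap\Phi^{-1}(V)$ is open and nonempty. By continuity, it contains a box $\widetilde O$ whose eight factors and whose image $\Phi(\widetilde O)$ are all $n$-small. By Lemma 4, $\Phi(\widetilde O)$ is dense in some nonempty open set $\widetilde V$. This set meets $V$ because $\Phi(\widetilde O)\subseteq V$. So $(\widetilde O,O')$ is linked through $V\cap\widetilde V$. We can then shrink $O'$ in the same way, using $\Psi$.

Doing this for $n=1,2,\dots$ gives decreasing sequences of boxes $O_n$ and $O_n'$. Each pair $(O_n,O_n')$ is linked, and the factors of both boxes and the sets $\Phi(O_n)$ and $\Psi(O_n')$ are $n$-small. By the observation above, there are $h\in\bigcap_n O_n$ and $h'\in\bigcap_n O_n'$.

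For each $n$, the $n$-small sets $\Phi(O_n)$ and $\Psi(O_n')$ have a common closure point. That isometry agrees with both $\Phi(h)$ and $\Psi(h')$ on $x_1,\dots,x_n$. Hence $\Phi(h)$ and $\Psi(h')$ agree on a dense subset of $\mathbb U$, and so they are equal.

**The general case.** Suppose $\delta=d(a,ga)\ge1/n$. Choose points $a_0,\dots,a_n\in\mathbb U$ with
$$d(a_i,a_j)=\min\{1,|i-j|\,\delta\}.$$
By homogeneity, for each $i=1,\dots,n$ some isometry takes $(a,ga)$ to $(a_{i-1},a_i)$. So some conjugate $g_i$ of $g$ takes $a_{i-1}$ to $a_i$. The product $g_n\cdots g_1$ takes $a_0$ to $a_n$ and is therefore wide. By the wide case, every element of $G$ is a product of $16n$ conjugates of $g$.

Every $g\ne1$ moves some point by at least $1/n$ for some $n$. Hence $G$ is simple. $\blacksquare$
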